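\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cZ}{{\mathcal Z}}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Transfer matrices at several energies]{Transfer Matrices at Several Energies, \\ Herglotz Functions, and Malleability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
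We study the map that sends a potential on $T$ lattice sites to its Schr\"odinger transfer matrices at $N$ distinct energies, and we settle two problems about it posed by Avila and Damanik. First, for $N\geq 2$ there is no $T$ for which this map is open at every potential, whatever the energies are. Second, the map is generically a submersion as soon as $T\geq 3N$, which is optimal. Here we prove, for all $N$, the Jacobian formula that Avila and Damanik found by computer for $N\leq 11$. We also show that for $T\geq 13N-1$, every potential outside a proper algebraic set is a regular point for all choices of distinct energies at once. The number of sites needed for generic malleability is therefore of exact order $N$.
\end{abstract}

\maketitle

\section{Introduction} \label{s1}

Perturbation arguments for one-dimensional discrete Schr\"odinger operators often come down to moving a transfer matrix in a prescribed direction by changing the potential slightly on a few sites. At a single energy this is elementary. It is much harder when one change of the potential has to produce unrelated displacements at several energies. One would then like to know at which potentials this is possible, and how many sites it takes.

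To be precise, let $V=(V_1,\dots,V_T)\in\bbR^T$ and put
\begin{equation}
M(z,V)=A(z-V_T)\cdots A(z-V_1), \quad
A(x)=\begin{pmatrix} x&-1\\ 1&0\end{pmatrix}.
\end{equation}
Let $\cE_N$ be the set of all $E=(E_1,\dots,E_N)\in\bbR^N$ with distinct entries. For $E\in\cE_N$ consider
\begin{equation}
\Phi_E\colon\bbR^T\to SL_2(\bbR)^N, \quad
\Phi_E(V)=\big(M(E_1,V),\dots,M(E_N,V)\big).
\end{equation}
The map $\Phi_E$ is \emph{open at $V$} if it takes every neighborhood of $V$ onto a neighborhood of $\Phi_E(V)$. Following Avila and Damanik \cite{AD26}, $V$ is called \emph{$N$-malleable} if $\Phi_E$ is open at $V$ for every $E\in\cE_N$. They proved that for each $N$ there is a $T$ such that a Baire generic $V\in\bbR^T$ is $N$-malleable, and they left two problems open. Is there a $T$ for which \emph{all} $V\in\bbR^T$ are $N$-malleable? And does every $\Phi_E$ have a regular point already for $T=3N$, the dimension of the target?

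This paper contains the following results:

\smallskip

\noindent $\bullet$ The first question has a negative answer for every $N\geq2$. For every $T$ and \emph{every} $E\in\cE_N$, there is a potential at which $\Phi_E$ is not open (Theorem \ref{t3.2}). \\
$\bullet$ No finite piece of a $p$-periodic potential is $2p$-malleable (Theorem \ref{t3.4}). \\
$\bullet$ The second question has a positive answer. We prove the Jacobian formula proposed in \cite[Sect.\ 5]{AD26} and extend it to arbitrary potentials (Theorem \ref{t4.2} and Corollary \ref{c4.3}). \\
$\bullet$ For $T\geq 13N-1$, all potentials outside a proper algebraic subset of $\bbR^T$ are $N$-malleable (Theorem \ref{t5.6}). This is optimal up to the constant factor.

\medskip

Two special cases show the difference between one energy and several.

\begin{lemma} \label{l1.1}
If $T\geq4$, every $V\in\bbR^T$ is $1$-malleable. If $T\leq 3$, no $V\in\bbR^T$ is.
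\end{lemma}

\begin{remark}
The short proof is given at the end of Section \ref{s2}. Even for $N=1$ the map $\Phi_E$ has critical points for every $T$. For $T\geq 4$ it is open at them because of second-order terms.
\end{remark}

\begin{lemma} \label{l1.3}
Let $N=2$ and $E=(-2,2)$. Then $\Phi_E$ is not open at $V=0$, for any $T$.
\end{lemma}

\begin{remark}
This is the case $p=1$ of Theorem \ref{t3.4}. Openness would allow one to push both ends of the spectrum $[-2,2]$ inward by a periodic perturbation. But the spectrum of every periodic discrete Schr\"odinger operator has logarithmic capacity one.
\end{remark}

A heuristic count explains the positive results. The derivative of $M(z,V)$ with respect to $V_n$ is quadratic in the solutions at the site $n$. Hence $V$ is a critical point of $\Phi_E$ exactly when $3N$ products of solutions, three for each energy, are linearly dependent on $\{1,\dots,T\}$. A linear relation has $3N-1$ parameters up to scaling, or $4N-1$ if the energies may vary, and it must satisfy $T$ equations. One therefore expects the threshold $3N$ for fixed energies, and $4N$ for all energies at once. The difficulty is that the equations need not be independent. For instance, if $V=0$, the energies $E$ and $-E$ give the same products of solutions on the whole lattice. We deal with fixed energies by adding a large constant to the potential. For variable energies we use conservation laws of Toda type to bound the number of sites at which the equations degenerate.

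We turn to earlier work. Products of solutions have served as gradients of spectral data since Borg \cite{Bo46}; see the monograph \cite{PT87}. Control of one transfer matrix through a few consecutive values of the potential is used by Avila, Bochi, and Damanik \cite{ABD09} to pass from general cocycles to Schr\"odinger cocycles. For two energies, independence of squared eigenfunctions is central to the decorrelation estimates of Klopp \cite{Kl11}.

The closest work is \cite{AD26}, where malleability is the main technical tool in the proof that pure point spectrum is generic in $\ell^\infty(\bbZ)$. It is shown there that every $\Phi_E$ has a regular point when $T=4N+2$, and an explicit $N$-malleable potential is given with $T=2(N^2+1)(2N+1)$. For the generic statement, $T$ is bounded only in terms of the dimension of a space of polynomials in $N$ variables whose degree grows with $N$.

Our obstruction uses the exponential Herglotz representation \cite{AD56} of the Floquet multiplier. The Herglotz property of the Floquet exponent is basic to the work of Johnson and Moser \cite{JM82}, and the device of taking its hyperbolic cosine is that of Deift and Simon \cite{DS83}. The commutator identity in Lemma \ref{l5.3} is the one behind the Lax pairs of the Toda hierarchy \cite[Ch.\ 12]{Te00}.

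Section \ref{s2} computes the derivative of $\Phi_E$ and describes its critical points. Section \ref{s3} contains the obstructions to openness. Section \ref{s4} treats the Jacobian on $3N$ sites, and Section \ref{s5} proves generic malleability on $13N-1$ sites. The last three sections are independent of one another.

\section{Preliminaries on transfer matrices and on products of solutions} \label{s2}

The following notation is used throughout.

\begin{hypothesis} \label{h2.1}
Let $N,T\in\bbN$, $E\in\cE_N$, and $V\in\bbR^T$. Put $V_n=0$ for $n\notin\{1,\dots,T\}$, and let $H$ be the tridiagonal matrix given by
\begin{equation}
(Hu)_n=u_{n+1}+u_{n-1}+V_nu_n, \quad n\in\bbZ.
\end{equation}
Let $p(z)$ and $q(z)$ be the solutions of $Hu=zu$ with $p_1=q_0=1$ and $p_0=q_1=0$, and write $w_n(z)=(p_n(z),q_n(z))^\top$.
\end{hypothesis}

We also put
\begin{equation} \label{mk}
\mu_k(n)=H^k(n,n), \quad k\geq0.
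\end{equation}
As a polynomial in $V$, $\mu_k(n)$ equals $V_n^k$ plus terms of lower total degree.

\begin{lemma} \label{l2.2}
Assume Hypothesis \ref{h2.1}. Then
\begin{equation} \label{der}
M(z,V)^{-1}\frac{\partial M(z,V)}{\partial V_n}
=\begin{pmatrix} -p_nq_n&-q_n^2\\ p_n^2&p_nq_n\end{pmatrix}, \quad 1\leq n\leq T.
\end{equation}
Consequently, $\Phi_E$ fails to be a submersion at $V$ if and only if there are real symmetric $2\times2$ matrices $S_1,\dots,S_N$, not all zero, such that the kernel
\begin{equation} \label{K}
K=\sum_{j=1}^N K_j, \quad K_j(m,n)=w_m(E_j)^\top S_j\,w_n(E_j), \quad m,n\in\bbZ,
\end{equation}
satisfies
\begin{equation} \label{diag}
K(n,n)=0, \quad 1\leq n\leq T.
\end{equation}
\end{lemma}
\begin{proof}
The product $M_n=A(z-V_n)\cdots A(z-V_1)$ has rows $w_{n+1}^\top$ and $w_n^\top$, and its determinant is one. With $e=(1,0)^\top$, the left-hand side of \eqref{der} equals
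\begin{equation}
-M_n^{-1}ee^\top M_{n-1}=-(q_n,-p_n)^\top(p_n,q_n).
\end{equation}
This proves \eqref{der}. Condition \eqref{diag} says that a nonzero linear functional on $\mathit{sl}_2(\bbR)^N$ annihilates all partial derivatives of $\Phi_E$.
\end{proof}

We call a kernel as in Lemma \ref{l2.2} a \emph{critical kernel}. It is symmetric, and for every polynomial $f$,
\begin{equation} \label{comm}
f(H)K=Kf(H)=\sum_{j=1}^N f(E_j)K_j.
\end{equation}
All sums in these matrix products are finite.

The next observation is the concatenation property of \cite[Sect.\ 3]{AD26}.

\begin{remark} \label{r2.3}
Let $V'$ be a string of consecutive entries of $V$. If $\Phi_E$ is open, or a submersion, at $V'$, then the same holds at $V$. Indeed, freezing the other entries only multiplies each transfer matrix by fixed matrices on the left and on the right.
\end{remark}

For $T=3N$, let $D(E,V)$ be the determinant of the $3N\times3N$ matrix with rows
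\begin{equation} \label{rows}
\big(p_n(E_j)^2\big)_{n=1}^{3N}, \quad \big(p_n(E_j)q_n(E_j)\big)_{n=1}^{3N}, \quad
\big(q_n(E_j)^2\big)_{n=1}^{3N},
\end{equation}
listed for $j=1,\dots,N$ in turn. In \cite[Sect.\ 5]{AD26} the three rows for each $j$ are the upper left, upper right, and lower left entries of \eqref{der}. They differ from \eqref{rows} by two sign changes and a cyclic permutation, so the two determinants are equal.

\begin{proof}[Proof of Lemma \ref{l1.1}]
Put $x_n=E-V_n$. For $T=3$ one computes $D(E,V)=-x_2$. Hence for $T=4$, the map $\Phi_E$ is a submersion unless $x_2=x_3=0$. To treat this case, write
\begin{equation}
M=\begin{pmatrix}1&x_4\\0&1\end{pmatrix} B \begin{pmatrix}1&0\\-x_1&1\end{pmatrix},
\quad B=A(0)A(x_3)A(x_2)A(0).
\end{equation}
Then
\begin{equation}
M_{22}=B_{22}=1-x_2x_3, \quad M_{12}=B_{12}+x_4B_{22}, \quad M_{21}=B_{21}-x_1B_{22}.
\end{equation}
These three entries are coordinates on $SL_2(\bbR)$ where $M_{22}\neq0$. Any value of $M_{22}$ near $1$ is attained with small $x_2$ and $x_3$, and one then solves for $x_1$ and $x_4$. Thus $\Phi_E$ is open everywhere for $T=4$.

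For $T=3$ one has $M_{22}=-x_2$ and $M_{21}=x_1x_2-1$, so $M_{22}=0$ forces $M_{21}=-1$. Hence $\Phi_E$ is not open at $V$ when $E=V_2$. The remaining values of $T$ follow from Remark \ref{r2.3}.
\end{proof}

\section{Herglotz functions and obstructions to openness} \label{s3}

We use standard Floquet theory, for which see \cite[Ch.\ 7]{Te00}. The discriminant $\Delta_V(z)=\tr M(z,V)$ is a monic polynomial of degree $T$. The set $\Sigma_V=\Delta_V^{-1}([-2,2])$ is real, and it is the spectrum of the operator whose potential is the $T$-periodic extension of $V$. At an endpoint of a connected component of $\Sigma_V$ one has $|\Delta_V|=2$ and $\Delta_V'\neq0$.

Let $I_V$ be the convex hull of $\Sigma_V$. Let $C_T$ be the polynomial defined by $C_T(y+y^{-1})=y^T+y^{-T}$. It is injective on $(2,\infty)$ and on $(-\infty,-2)$.

\begin{lemma} \label{l3.1}
For every $V\in\bbR^T$ there are $b\in\bbR$ and a finite nonnegative measure $\sigma_V$ on $I_V$ such that the function
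\begin{equation} \label{omega}
\omega_V(z)=z+b+\int_{I_V}\frac{d\sigma_V(x)}{x-z}, \quad z\in\bbC\setminus I_V,
\end{equation}
satisfies $\Delta_V=C_T\circ\omega_V$. Moreover, $\omega_V>2$ to the right of $I_V$ and $\omega_V<-2$ to the left of $I_V$.
\end{lemma}
\begin{proof}
For $z\notin\Sigma_V$, let $\zeta(z)$ be the root of $\zeta+\zeta^{-1}=\Delta_V(z)$ with $|\zeta|>1$. Let $\nu$ be the average over $\theta\in[0,\pi]$ of the normalized counting measures of the zeros of $\Delta_V-2\cos\theta$. It is a probability measure on $\Sigma_V$. Jensen's formula gives
\begin{equation} \label{thouless}
L_V(z):=\frac1T\log|\zeta(z)|=\frac1{\pi T}\int_0^\pi d\theta\,\log|\Delta_V(z)-2\cos\theta|
=\int d\nu(x)\log|z-x|.
\end{equation}
Since $\nu$ has mass one, the function
\begin{equation}
\rho(z)=\exp\Big(\int d\nu(x)\log(z-x)\Big), \quad \Im z>0,
\end{equation}
extends analytically to $\bbC\setminus I_V$, with $\rho(z)=z+O(1)$ at infinity. It is positive to the right of $I_V$ and negative to the left. For $\Im z>0$ its argument is an average of numbers in $(0,\pi)$, so $\Im\rho(z)>0$.

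By \eqref{thouless}, the analytic function $\rho^T/\zeta$ has modulus one. It tends to $1$ at infinity, so $\rho^T=\zeta$ and $|\rho|>1$. Put $\omega_V=\rho+\rho^{-1}$. Then $\Delta_V=C_T\circ\omega_V$, and
\begin{equation}
\Im\omega_V(z)=\big(1-|\rho(z)|^{-2}\big)\Im\rho(z)>0, \quad \Im z>0.
\end{equation}
The function $\omega_V$ is real on $\bbR\setminus I_V$ and equals $z+O(1)$ at infinity. Its Herglotz representation therefore has the form \eqref{omega}. The last assertion follows from $|\rho|>1$ and the sign of $\rho$.
\end{proof}

We can now answer the first question.

\begin{theorem} \label{t3.2}
Let $N\geq2$, $T\in\bbN$, and $E\in\cE_N$. Suppose that $c\in\bbR$ satisfies $|E_1-c|>2$ and $|E_2-c|>2$. Then $\Phi_E$ is not open at $V^0=(c,\dots,c)\in\bbR^T$. In particular, there is no $T$ such that all $V\in\bbR^T$ are $N$-malleable.
\end{theorem}
\begin{proof}
Let $\delta=\min(|E_1-c|,|E_2-c|)-2$, and consider $V$ with $\|V-V^0\|_\infty<\delta$. Then $I_V\subset(c-2-\delta,c+2+\delta)$. By \eqref{omega},
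\begin{equation} \label{quot}
\frac{\omega_V(E_1)-\omega_V(E_2)}{E_1-E_2}-1=\int_{I_V}\frac{d\sigma_V(x)}{(x-E_1)(x-E_2)}.
\end{equation}
For all such $V$, the integrand has the sign of $(c-E_1)(c-E_2)$.

Suppose that $\Phi_E$ is open at $V^0$. One has $\Delta_{V^0}(z)=C_T(z-c)$, and the trace is a submersion at hyperbolic matrices. Hence for every sufficiently small real $s$, there is a $V$ with $\|V-V^0\|_\infty<\delta$ and
\begin{equation}
\Delta_V(E_1)=C_T(E_1-c+s), \quad \Delta_V(E_2)=C_T(E_2-c).
\end{equation}
By Lemma \ref{l3.1}, for $j=1,2$ the numbers $\omega_V(E_j)$ and $E_j-c$ lie in the same component of $\bbR\setminus[-2,2]$. Thus $\omega_V(E_1)=E_1-c+s$ and $\omega_V(E_2)=E_2-c$. The left-hand side of \eqref{quot} is then $s/(E_1-E_2)$, which takes both signs. This is a contradiction.
\end{proof}

\begin{remark}
Together with Lemma \ref{l1.1}, this shows that all $V\in\bbR^T$ are $N$-malleable if and only if $N=1$ and $T\geq4$.
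\end{remark}

The obstruction is not confined to constant potentials, or to energies outside the spectrum.

\begin{theorem} \label{t3.4}
Let $(V^0_n)_{n\in\bbZ}$ be $p$-periodic, and let $E_1,\dots,E_N$ be the endpoints of the connected components of the corresponding spectrum $\Sigma$, so that $N\leq2p$. Then $\Phi_E$ is not open at $(V^0_1,\dots,V^0_T)$, for any $T\in\bbN$.
\end{theorem}
\begin{proof}
By Remark \ref{r2.3} we may assume that $p$ divides $T$, so that $\Sigma_{V^0}=\Sigma$. Suppose that $\Phi_E$ is open at $V^0$. Every matrix in $SL_2(\bbR)$ of trace $\pm2$ is a limit of hyperbolic matrices. Hence there are $V$ arbitrarily close to $V^0$ with
\begin{equation} \label{hyp}
|\Delta_V(E_j)|>2, \quad j=1,\dots,N.
\end{equation}

Choose $\delta>0$ so that neither $\Delta_{V^0}$ nor $\Delta_{V^0}'$ vanishes on any $[E_j-\delta,E_j+\delta]$. For $V$ close to $V^0$, the function $|\Delta_V|$ increases on each of these intervals in the direction leaving $\Sigma$. Moreover, $\Sigma_V$ lies within distance $\delta$ of $\Sigma$. Thus \eqref{hyp} implies $\Sigma_V\subset\Sigma$.

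The function $L_V$ in \eqref{thouless} extends continuously to $\bbC$. It is nonnegative and vanishes exactly on $\Sigma_V$. Therefore $L_V-L_{V^0}$ is harmonic on the connected set $(\bbC\cup\{\infty\})\setminus\Sigma$, nonnegative on its boundary $\Sigma$, and zero at infinity. By the minimum principle it vanishes identically. But $L_V(E_1)>0=L_{V^0}(E_1)$ by \eqref{hyp}, a contradiction.
\end{proof}

\section{The Jacobian on $3N$ sites} \label{s4}

In this section we write $V+t=(V_1+t,\dots,V_T+t)$ and
\begin{equation}
\gamma=\frac{N(N-1)}2, \quad \Pi(E)=\prod_{1\leq i<j\leq N}(E_j-E_i).
\end{equation}
All asymptotic statements are for fixed $E$ and $V$, as $t\to\infty$.

\begin{lemma} \label{l4.1}
Let $E\in\cE_N$. Let $F_1,\dots,F_N$ be real rational functions with $F_i(s)=s^{a_i}(c_i+O(1/s))$ at infinity, where $a_i\in\bbZ$ and $c_i\in\bbR$. Then
\begin{equation}
\det\big(F_i(E_j-t)\big)_{j,i=1}^N
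=\Pi(E)(-t)^{a_1+\dots+a_N-\gamma}
\bigg(\prod_{i}c_i\prod_{i<l}\frac{a_l-a_i}{l-i}+O(1/t)\bigg).
\end{equation}
\end{lemma}
\begin{proof}
Put $s_j=E_j-t$. By row operations, the determinant equals $\Pi(E)$ times the determinant of the divided differences $F_i[s_1,\dots,s_{k+1}]$, $0\leq k\leq N-1$. By the mean value theorem for divided differences,
\begin{equation}
F_i[s_1,\dots,s_{k+1}]=(-t)^{a_i-k}\bigg(c_i\binom{a_i}{k}+O(1/t)\bigg).
\end{equation}
Since $k!\binom ak$ is a monic polynomial of degree $k$ in $a$, Vandermonde's formula finishes the proof.
\end{proof}

\begin{theorem} \label{t4.2}
Assume Hypothesis \ref{h2.1} with $T=3N$, and put
\begin{equation}
\Lambda(V)=\det\big(\mu_{k-1}(N+i)\big)_{k,i=1}^N.
\end{equation}
Then $D(E,V+t)$ is a polynomial in $t$ of degree at most $2N^2-N$. The coefficient of $t^{2N^2-N}$ is
\begin{equation} \label{lead}
\Lambda(V)\prod_{1\leq i<j\leq N}4(E_i-E_j)^3.
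\end{equation}
For $V=(1,2,\dots,3N)$ this coefficient equals
\begin{equation} \label{conj}
\prod_{1\leq i<j\leq N}4i\,(E_i-E_j)^3.
\end{equation}
\end{theorem}
\begin{proof}
The proof has three steps. We change the basis of solutions, isolate the dominant term of a Laplace expansion, and evaluate $\Lambda$ for the linear potential.

{\it Step I.} Let $h$ be the restriction of $H$ to $\{1,\dots,T\}$, and let $P(s)=\det(s-h)$. Let $r(s)$ be the solution of $Hu=su$ with $r_{T+1}=0$ and $r_T=1$. For $1\leq n\leq T$, the polynomials $p_n$ and $r_n$ are monic of degrees $n-1$ and $T-n$. Moreover $r_0=P$, so that $r=r_1p+Pq$. By Cramer's rule,
\begin{equation} \label{G}
G_n(s):=\frac{p_n(s)r_n(s)}{P(s)}=(s-h)^{-1}(n,n)=\sum_{k\geq0}h^k(n,n)s^{-k-1}
\end{equation}
for large $|s|$.

One has $D(E,V+t)=D((s_1,\dots,s_N),V)$ with $s_j=E_j-t$. The passage from the rows $(p^2,pq,q^2)$ to the rows $(p^2,G,r^2)$ is triangular, with determinant $P^2$. Now list the $N$ rows of type $r^2$ first, then those of type $G$, and then those of type $p^2$. This permutation has sign $(-1)^{N+3\gamma}$. Hence
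\begin{equation} \label{block}
D(E,V+t)=\frac{(-1)^{N+\gamma}}{\prod_jP(s_j)^2}
\det\begin{pmatrix} \big(r_n(s_j)^2\big)_{j,n}\\[1mm]
\big(G_n(s_j)\big)_{j,n}\\[1mm] \big(p_n(s_j)^2\big)_{j,n}\end{pmatrix}.
\end{equation}

{\it Step II.} Expand the determinant in \eqref{block} along its three groups of rows. The terms are indexed by the partitions of $\{1,\dots,3N\}$ into three sets $J_1,J_2,J_3$ of $N$ columns each.

For the middle factor, put $\Lambda_{J_2}=\det(h^{k}(n,n))_{0\leq k<N,\,n\in J_2}$. Column operations of determinant one make this matrix lower triangular. By \eqref{G}, the same operations turn the functions $G_n$, $n\in J_2$, into functions $s^{-i}(c_i+O(1/s))$, $i=1,\dots,N$, with $\prod_ic_i=\Lambda_{J_2}$. Lemma \ref{l4.1} gives
\begin{equation} \label{mid}
\det\big(G_n(s_j)\big)_{j,\,n\in J_2}=\Pi(E)(-t)^{-N^2}\big((-1)^\gamma\Lambda_{J_2}+O(1/t)\big).
\end{equation}
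Applying Lemma \ref{l4.1} to the other two factors shows that the whole term is $O(t^e)$, where
\begin{equation}
e=\sum_{n\in J_1}2(3N-n)+\sum_{n\in J_3}2(n-1)-2\gamma-N^2.
\end{equation}

This exponent is maximal only for $J_1=\{1,\dots,N\}$ and $J_3=\{2N+1,\dots,3N\}$, and then $e=8N^2-N$. For this partition $\Lambda_{J_2}=\Lambda(V)$, because walks of length less than $N$ starting in $J_2$ stay in $\{1,\dots,3N\}$. The degrees of the $r_n^2$ decrease in steps of two, and those of the $p_n^2$ increase in steps of two. So the two outer factors contribute the constants $(-2)^\gamma$ and $2^\gamma$. The determinant in \eqref{block} is therefore
\begin{equation}
\Pi(E)^3(-t)^{8N^2-N}\big(4^\gamma\Lambda(V)+O(1/t)\big).
\end{equation}
Since $\prod_jP(s_j)^2=t^{6N^2}(1+O(1/t))$, we obtain
\begin{equation}
D(E,V+t)=t^{2N^2-N}\big((-4)^\gamma\,\Pi(E)^3\Lambda(V)+O(1/t)\big).
\end{equation}
The left-hand side is a polynomial in $t$, so this proves the degree bound and \eqref{lead}.

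{\it Step III.} Let $V_n=n$ for $1\leq n\leq3N$, and let $H_0$ be the tridiagonal matrix with potential $n$ on all of $\bbZ$. For $N<n\leq2N$ and $k<N$, translation by $n$ gives $\mu_k(n)=(H_0+n)^k(0,0)$. This is a monic polynomial of degree $k$ in $n$. Hence
\begin{equation}
\Lambda(V)=\prod_{i<j}(j-i)=\prod_{j=1}^N(j-1)!=\prod_{i<j}i,
\end{equation}
which proves \eqref{conj}.
\end{proof}

Formula \eqref{conj} is the one proposed in \cite[Sect.\ 5]{AD26}. It answers the second question.

\begin{corollary} \label{c4.3}
Let $E\in\cE_N$ and $T\in\bbN$. The following are equivalent. \\
$(i)$ $T\geq3N$. \\
$(ii)$ $\Phi_E$ is a submersion outside a proper algebraic subset of $\bbR^T$. \\
$(iii)$ If $V$ is random with an absolutely continuous law, then the law of $\Phi_E(V)$ is absolutely continuous with respect to Haar measure on $SL_2(\bbR)^N$.
\end{corollary}
\begin{proof}
By \eqref{conj}, the polynomial $D(E,\cdot)$ is not zero. So $(i)$ implies $(ii)$ by Lemma \ref{l2.2} and Remark \ref{r2.3}. Preimages of null sets under a submersion are null, so $(ii)$ implies $(iii)$. If $T<3N$, the range of $\Phi_E$ is a null set and $(iii)$ fails.
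\end{proof}

\section{Generic malleability on a linear number of sites} \label{s5}

The exceptional set in Corollary \ref{c4.3} depends on $E$. To treat all energies at once, we study the zeros of a critical kernel near the diagonal. In this section $[a,b]$ denotes an interval of integers, and the size of an interval is its number of elements.

\begin{definition} \label{d5.1}
Assume Hypothesis \ref{h2.1}, and let $K$ be a critical kernel. \\
$(i)$ An interval $Q\subseteq[1,T]$ is \emph{null} if $K$ vanishes on $Q\times Q$. \\
$(ii)$ A pair $(a,b)$ with $1\leq a<b\leq T$ is a \emph{corner} if $[a,b-1]$ and $[a+1,b]$ are null and $K(a,b)\neq0$. \\
$(iii)$ A site $n\in[1,T-1]$ is a \emph{cut} if $K(n,n+1)\neq0$.
\end{definition}

By \eqref{diag}, single sites are null. Thus $n$ is a cut exactly when $(n,n+1)$ is a corner. A corner is determined by its first entry. Let $\kappa$ be the number of corners and $y\leq\kappa$ the number of cuts.

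Separating $n$ from $n+1$ at each cut divides $[1,T]$ into intervals $B_0,\dots,B_y$, which we call \emph{blocks}. Every null interval lies in one block. Let $\ell_i$ be the largest size of a null interval in $B_i$.

\begin{lemma} \label{l5.2}
For every critical kernel, $\ell_i\leq N+1$ for all $i$, and
\begin{equation} \label{count}
T\leq\kappa-y+\sum_{i=0}^y\ell_i.
\end{equation}
\end{lemma}
\begin{proof}
Let $d=\lfloor N/2\rfloor$. A null interval of size $N+2$ would contain an interval $[c-d,c+1+d]$. Fix $j$, and factor $f(z)=\prod_{l\neq j}(z-E_l)$ as $f_1f_2$ with both degrees at most $d$. By \eqref{comm}, the kernel $f(E_j)K_j=f_1(H)Kf_2(H)$ then vanishes on $\{c,c+1\}^2$. Since $w_c(E_j)$ and $w_{c+1}(E_j)$ are linearly independent, $S_j=0$. This holds for every $j$, a contradiction.

Next, suppose that $b$ and $b+1$ lie in the same block. Let $[a,b]$ be the largest null interval ending at $b$. We claim that $[a+1,b+1]$ is null. Indeed, $K(b,b+1)=K(b+1,b+1)=0$. For $a<n<b$, the identity $HK=KH$ gives
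\begin{equation}
K(n,b+1)=K(n+1,b)+K(n-1,b)-K(n,b-1)+(V_n-V_b)K(n,b)=0.
\end{equation}
It follows that either $[a,b+1]$ is null or $(a,b+1)$ is a corner.

Now let $b$ run through $B_i$. At each step the size of the largest null interval ending at $b$ increases by one, unless a new corner inside $B_i$ occurs, in which case it stays the same. Hence $|B_i|$ is at most $\ell_i$ plus the number of corners inside $B_i$. Summing over $i$ gives \eqref{count}.
\end{proof}

Two long null intervals force linear relations among the values of $K$ at the cuts between them.

\begin{lemma} \label{l5.3}
Let $K$ be a critical kernel, $k\geq1$, and $a<b$. Suppose that $[a-k-1,a]$ and $[b,b+k+1]$ are null. Then
\begin{equation} \label{law}
\sum_{n=a}^{b-1}K(n,n+1)\big(\mu_k(n+1)-\mu_k(n)\big)=0.
\end{equation}
\end{lemma}
\begin{proof}
Write $H^k=U+F+U^\top$, with $U$ strictly upper triangular and $F$ diagonal. The commutator $[H,U]$ is upper triangular and $[H,U^\top]$ is lower triangular. Since $[H,H^k]=0$, the commutators $[H,U]$ and $-[H,F]$ agree above the diagonal. So the only possibly nonzero off-diagonal entries of $[H,U]$ are
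\begin{equation} \label{toda}
[H,U](n,n+1)=\mu_k(n)-\mu_k(n+1).
\end{equation}

Let $\chi_-$ and $\chi_+$ be multiplication by the indicator functions of $\{n\leq b\}$ and $\{n\geq a\}$. The matrix $X=\chi_-U\chi_+$ has finitely many nonzero entries, so $\tr(K[H,X])=0$ by \eqref{comm}. We have
\begin{equation}
[H,X]=\chi_-[H,U]\chi_++[H,\chi_-]U\chi_++\chi_-U[H,\chi_+].
\end{equation}
Since $U(m,n)=0$ unless $0<n-m\leq k$, the second term is supported in $[b,b+k+1]^2$ and the third in $[a-k-1,a]^2$. The kernel $K$ vanishes on both squares. The diagonal of the first term contributes nothing by \eqref{diag}. What remains is the sum of $K(n,n+1)$ times \eqref{toda} over $a-1\leq n\leq b$. Its first and last terms vanish, and \eqref{law} follows.
\end{proof}

For a generic potential, there cannot be more of these relations than there are cuts. We write $x_+=\max(x,0)$.

\begin{lemma} \label{l5.4}
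There is a proper algebraic set $\cZ\subset\bbR^T$ such that for $V\notin\cZ$, every critical kernel satisfies
\begin{equation} \label{excess}
\sum_{i=0}^y(\ell_i-2)_+\leq y+\max_i\,(\ell_i-2)_+.
\end{equation}
\end{lemma}
\begin{proof}
Consider a family of pairs $(k,J)$, where $1\leq k\leq T$ and $J\subseteq[1,T-1]$ is nonempty. Assume that the sets $J$ belonging to the same $k$ are disjoint. Associate with it the matrix $R$ with rows indexed by the family, columns indexed by $n\in[1,T-1]$, and entries
\begin{equation}
R\big((k,J),n\big)=\big(\mu_k(n+1)-\mu_k(n)\big)\chi_J(n).
\end{equation}

We claim that a minor of $R$ is a nonzero polynomial in $V$ whenever its rows can be matched bijectively to its columns, with each $(k,J)$ matched to some $n\in J$. Order monomials first by total degree and then lexicographically, with $V_T\succ\dots\succ V_1$. The leading monomial of $\mu_k(n+1)-\mu_k(n)$ is $V_{n+1}^k$. Each matching therefore contributes a term with leading monomial $\prod_nV_{n+1}^{k(n)}$, where $k(n)$ is the first entry of the pair matched to $n$. By disjointness, this monomial determines the matching. So the largest of these monomials cannot cancel, which proves the claim.

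There are finitely many such families. Let $\cZ$ be the union of the zero sets of all their minors that do not vanish identically.

Let $V\notin\cZ$, and let $K$ be a critical kernel. For each $k\geq1$, list from left to right the blocks with $\ell_i\geq k+2$. For any two neighbors in this list, form the pair $(k,J)$, where $J$ is the set of cuts between them. This gives a family as above, with
\begin{equation} \label{number}
\sum_{k\geq1}\big(\#\{i \,|\, \ell_i\geq k+2\}-1\big)_+=\sum_i(\ell_i-2)_+-\max_i\,(\ell_i-2)_+
\end{equation}
members. By Lemma \ref{l5.3}, $R$ annihilates the vector $(K(n,n+1))_{n=1}^{T-1}$.

Suppose that \eqref{number} exceeds $y$. Choose a minimal subfamily whose sets $J$ have a union $J^*$ with fewer elements than the subfamily has members. Remove one member. By minimality, the remaining members satisfy Hall's condition, and there are exactly $|J^*|$ of them. By Hall's marriage theorem \cite{Ha35} they can be matched to $J^*$. Since $V\notin\cZ$, the corresponding square submatrix of $R$ is invertible. These rows of $R$ vanish outside $J^*$, so $K(n,n+1)=0$ for all $n\in J^*$. This is impossible, because $J^*$ is a nonempty set of cuts.
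\end{proof}

It remains to bound the number of corners. Introduce
\begin{equation}
\cB=\{V\in\bbR^T \,|\, \text{$\Phi_E$ is not a submersion at $V$ for some $E\in\cE_N$}\}.
\end{equation}
We use four standard facts of semialgebraic geometry \cite{BCR98}, \cite[Chs.\ 6, 7]{vdD98}. The projection of a semialgebraic set is semialgebraic. Such a projection admits a semialgebraic section. A semialgebraic map on an open set is $C^1$ on a dense open subset. A semialgebraic set with empty interior lies in a proper algebraic set. In particular, $\cB$ is semialgebraic.

\begin{lemma} \label{l5.5}
If $\cB$ has nonempty interior, then there are $V\notin\cZ$, $E\in\cE_N$, and a corresponding critical kernel with $\kappa\leq4N-1$.
\end{lemma}
\begin{proof}
Normalize $S=(S_1,\dots,S_N)$ in Lemma \ref{l2.2} to lie on a unit sphere. Then $\xi=(E,S)$ ranges over a manifold of dimension $4N-1$. Regard the entries \eqref{K} as functions $K(m,n;\xi,V)$ of the independent variables $\xi$ and $V$.

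On some nonempty open subset of $\cB\setminus\cZ$, there is a $C^1$ map $V\mapsto\xi(V)$ for which \eqref{diag} holds. After shrinking this set, each function $K(m,n;\xi(V),V)$ with $m,n\in[1,T]$ vanishes either identically or nowhere. Fix a point $V$ of the set. If an entry vanishes there, the chain rule shows that its partial gradient
\begin{equation} \label{grad}
\big(\partial_{V_c}K(m,n;\xi,V)\big)_{c=1}^T\Big|_{\xi=\xi(V)}
\end{equation}
lies in the row space of the derivative of $\xi(\cdot)$ at $V$. This space has dimension at most $4N-1$.

For each corner $(a,b)$, we will find a vanishing entry for which the last nonzero component of \eqref{grad} is at $c=a$. Distinct corners have distinct first entries, so these gradients are linearly independent, and the lemma follows.

For $n>c$, let $g_{n,c}(z)$ be the value at $n$ of the solution of $Hu=zu$ with $u_c=0$ and $u_{c+1}=1$. It is a monic polynomial of degree $n-c-1$. Put $g_{n,c}=0$ for $n\leq c$. Differentiating the recurrence gives $\partial_{V_c}w_n=-g_{n,c}w_c$ for $n,c\in[1,T]$. Hence, by \eqref{comm},
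\begin{equation} \label{dK}
\partial_{V_c}K(m,n)=-\big(Kg_{m,c}(H)\big)(c,n)-\big(Kg_{n,c}(H)\big)(c,m).
\end{equation}

Choose $m,n$ with $m+n=a+b+1$ and $|m-n|\leq1$. Both lie in $[a+1,b]$, so $K(m,n)=0$. For $c\geq a$, each term on the right-hand side of \eqref{dK} is a linear combination of the entries $K(c,l)$ with
\begin{equation}
c\leq l\leq m+n-c-1=b-(c-a).
\end{equation}
If $c>a$, all of these vanish because $[a+1,b]$ is null. If $c=a$, all but $K(a,b)$ vanish because $[a,b-1]$ is null. The polynomials $g_{m,a}$ and $g_{n,a}$ are monic and $H$ has ones next to the diagonal, so
\begin{equation}
\partial_{V_a}K(m,n)=-2K(a,b)\neq0.
\end{equation}
This is the required entry.
\end{proof}

The last four lemmas combine to give the main result of this section.

\begin{theorem} \label{t5.6}
Let $N\in\bbN$ and $T\geq13N-1$. There is a proper algebraic subset of $\bbR^T$ such that, for every $V$ outside it and every $E\in\cE_N$, the map $\Phi_E$ is a submersion at $V$. In particular, the $N$-malleable potentials contain an open dense subset of $\bbR^T$ of full Lebesgue measure.
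\end{theorem}
\begin{proof}
It suffices to show that $\cB$ has empty interior. Otherwise, take the critical kernel provided by Lemma \ref{l5.5}. By Lemmas \ref{l5.2} and \ref{l5.4},
\begin{equation}
\sum_{i=0}^y\ell_i\leq2(y+1)+\sum_{i=0}^y(\ell_i-2)_+\leq3y+N+1.
\end{equation}
Since $y\leq\kappa\leq4N-1$, inequality \eqref{count} gives
\begin{equation}
T\leq\kappa+2y+N+1\leq13N-2,
\end{equation}
a contradiction.
\end{proof}

No potential is $N$-malleable when $T<3N$, since the range of $\Phi_E$ is then a null set. The least $T$ for which a generic potential is $N$-malleable thus lies between $3N$ and $13N-1$. We have not determined its exact value. The count in Section \ref{s1} suggests that $4N$ sites suffice, which agrees with Lemma \ref{l1.1} for $N=1$. Our argument gives this bound for critical kernels with $K(n,n+1)\neq0$ for all $n\in[1,T-1]$, and the loss comes entirely from the remaining kernels.

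\end{document}
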